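\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title{Fractal profiles in multipoint boundary value problems\\ for linear dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the box dimension of the solution of a linear dispersive PDE on an interval, when the initial datum has bounded variation and a jump. For every order $n\ge2$, and all multipoint conditions under which the problem is well posed both forwards and backwards in time, the dimension is $3/2$ at almost every time. This value was known for the periodic Schr\"odinger equation. For the periodic Airy equation, the best bounds known to us were $3/2$ and $7/4$.

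The proof rests on the global relations of the Fokas transform method, written on each subinterval, and needs no arithmetic information on the nodes or the eigenvalues. For the periodic Schr\"odinger equation, we also obtain Berry's value $7/4$ on almost every line in each direction other than that of the spatial axis.
\end{abstract}

\section{Introduction}

Light behind a diffraction grating, and a quantum particle released in a box, develop profiles that are continuous but very rough~\cite{BK,Ber}. For the Schr\"odinger equation with a discontinuous datum, Berry~\cite{Ber} argued that the graph of the probability density has dimension $3/2$ as a function of position and $7/4$ as a function of time. In the periodic case, Oskolkov~\cite{Osk} proved continuity at irrational times, and Rodnianski~\cite{Rod} proved that the real and imaginary parts of the solution have dimension $3/2$ at almost every time. The density was treated in~\cite{CET} for step data with rational jump points.

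Olver~\cite{Olv} observed the same phenomenon for the Airy equation $q_t+q_{xxx}=0$, and the value $3/2$ is expected for equations of higher order as well~\cite{CO,ES}. For the periodic Airy equation, Chousionis, Erdo\u{g}an and Tzirakis~\cite{CET} placed the dimension in $[5/4,7/4]$, and Erdo\u{g}an and Shakan~\cite{ES} narrowed this to $[3/2,7/4]$. For the Schr\"odinger equation with step data, on almost every oblique line of a given rational slope, the interval $[7/4,19/10]$ of~\cite{ES} was narrowed to $[7/4,15/8]$ in~\cite{BPPSV}. These results concern the upper box dimension, and the upper bounds come from uniform estimates for Weyl sums.

Some non-periodic conditions are studied in~\cite{OSS,BFP,BFPS}, through a comparison with periodic problems. No such comparison is available when the conditions link several points at incommensurate distances, and we know of no result on the dimension in that case.

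\medskip
Here we consider equations of arbitrary order $n\ge2$,
\begin{equation}\label{pde}
iq_t=a(x)D^nq+\sum_{k=0}^{n-2}V_k(x)D^kq,\qquad D=-i\partial_x,\quad x\in(0,1),
\end{equation}
where $a$ is real, nonzero and piecewise constant, and the $V_k$ are bounded. The following problem is representative.

\smallskip
\emph{Let $iq_t=-aq_{xx}$, with $a=1$ on $(0,\frac12)$ and $a=2$ on $(\frac12,1)$. Let $q$ vanish at $0$ and $1$, let $q$ and $aq_x$ be continuous at $\frac12$, and let $q(x,0)=1$. Find the dimension of the graph of $q(\cdot,t)$.}

\smallskip
Our main result shows that the answer depends neither on the order nor on the conditions. We write $\Gamma(f)$ for the union of the graphs of $\Re f$ and $\Im f$. The other terms are defined in section~\ref{sec:form}.

\begin{thm}\label{thm:main}
Let $q$ solve the multipoint problem~\eqref{prob}, with $q_0$ of bounded variation.

\textup{\textbf{(a)}} Suppose the problem is well posed. Then, for almost every $t>0$, $q(\cdot,t)$ is H\"older continuous of every order less than $1/4$ on each subinterval, and $\Gamma(q(\cdot,t))$ has upper box dimension at most $3/2$.

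\textup{\textbf{(b)}} Suppose the problem is reversible and $q_0$ has a jump. Then, for almost every $t>0$, the box dimension of $\Gamma(q(\cdot,t))$ exists and equals $3/2$.
\end{thm}

Part (b) covers every self-adjoint problem. In particular it closes the gap for the periodic Airy equation, and for every real polynomial dispersion relation of degree at least two. In the periodic second order case we can say more.

\begin{thm}\label{thm:per}
Let $q$ solve $iq_t+q_{xx}=0$, with a $2\pi$-periodic datum that has bounded variation over a period and a jump discontinuity. Let $F$ be

\textup{\textbf{(a)}} the function $y\mapsto q(y,t)$, for almost every $t$; or

\textup{\textbf{(b)}} the function $y\mapsto q(x_0+\sigma y,y)$, for any given $\sigma\in\R$ and almost every $x_0$.

\noindent Then $F$ is continuous. Over every compact interval of positive length, the graphs of $\Re F$, $\Im F$ and $|F|^2$ each have box dimension $3/2$ in case \textup{(a)} and $7/4$ in case \textup{(b)}.
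\end{thm}

The main tool comes from Pelloni and Smith~\cite{PS}, who adapted the Fokas transform method~\cite{Fok} to multipoint problems; see also~\cite{SD} for interfaces. They write a global relation on each subinterval, evaluate it at all $n$ roots of the dispersion relation, and close the system with the multipoint conditions. They use this system to represent the solution. We use it to bound the solution in each unit window of wave numbers, uniformly on bounded time intervals. These bounds take the place of Weyl sums.

Section~\ref{sec:form} states the problem and a criterion for the dimension. Section~\ref{sec:GR} analyses the linear system, and section~\ref{sec:L4} deduces an $L^4$ estimate. Theorem~\ref{thm:main} is proved and illustrated in section~\ref{sec:dim}, and theorem~\ref{thm:per} is proved in section~\ref{sec:per}. Two lemmata are proved in the appendices.

\section{Formulation of the problem}\label{sec:form}

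Let $0=\eta_0<\dots<\eta_m=1$, $I_r=(\eta_{r-1},\eta_r)$ and $\Omega=\bigcup_{r=1}^mI_r$. Let $a_r\in\R\setminus\{0\}$, and let $P=\sum_{k=0}^{n-2}V_kD^k$ with complex $V_k\in L^\infty(\Omega)$. We study
\begin{subequations}\label{prob}
\begin{align}
iq_t&=a_rD^nq+Pq, && x\in I_r,\ t>0,\\
q(x,0)&=q_0(x), && x\in\Omega,\\
B_j\,q(\cdot,t)&=0, && t>0,\ j\in\{1,\dots,mn\},\label{MC}
\end{align}
\end{subequations}
where the $B_j$ are linearly independent forms
\[
B_jg=\sum_{k=0}^{n-1}\sum_{r=1}^m\Big[b^r_{kj}D^kg(\eta_{r-1}+)+\tilde b^r_{kj}D^kg(\eta_r-)\Big].
\]
Homogeneous conditions of the kind studied in~\cite{PS} are obtained by letting $(m-1)n$ of these forms express continuity of $q,\dots,D^{n-1}q$ at the interior nodes. Vertex conditions on a compact metric graph are obtained by laying its edges end to end.

Let $L$ be the operator $a_rD^n+P$ in $L^2(\Omega)$, with domain
\[
\dom L=\{g\in H^n(\Omega):B_jg=0\text{ for all }j\}.
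\]
Its graph norm is equivalent to the $H^n(\Omega)$ norm. The problem is \emph{well posed} if $-iL$ generates a strongly continuous semigroup $U(t)$, and then $q(\cdot,t)=U(t)q_0$. It is \emph{reversible} if $U$ extends to a strongly continuous group. For a well posed problem, $R(z)=(L-z)^{-1}$ exists when $\Im z$ is large, and
\begin{equation}\label{HY}
\|R(z)\|\le C/\Im z .
\end{equation}

We say that $q_0$ \emph{has a jump} if some finite combination of one-sided limits,
\begin{equation}\label{jump}
\Lambda g=\sum_l\gamma_l\,g(x_l\pm),
\end{equation}
vanishes on $\dom L$ while $\Lambda q_0\ne0$. This holds if $q_0$ has a jump discontinuity inside some $I_r$. It also holds if $q_0$ violates a condition of order zero, as $q_0=1$ does in the problem of the introduction.

We write $\|f\|_{BV}$ for the sum of the supremum norm and the total variation. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of the frequency and scale parameters. The number $\ep>0$ is arbitrarily small, and $C$ may depend on it.

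\subsection{Oscillation and dimension}

Let $f$ be continuous on a compact interval $J$. Divide $J$ into $\lceil|J|/\delta\rceil$ equal closed intervals, and let $\Osc(f,\delta)$ be the sum of the oscillations of $f$ over them. The least number of squares of side $\delta$ that cover $\Gamma(f)$ is comparable to
\begin{equation}\label{boxes}
\delta^{-1}\big(1+\Osc(f,\delta)\big),
\end{equation}
see~\cite[chapter 11]{Fal}. Box dimensions may be computed along dyadic $\delta$. We also set
\[
\omega_p(f,\delta)=\sup_{0<h\le\delta}\|f(\cdot+h)-f\|_{L^p(J\cap(J-h))}.
\]

\begin{lem}\label{lem:dim}
Let $2<p<\infty$ and $1/p<s<1$. Suppose $f=\sum_{j\ge0}f_j$ on $J$ and, for every $\ep>0$,
\begin{equation}\label{besov}
\|f_j\|_p+2^{-j}\|f_j'\|_p\lesssim2^{-j(s-\ep)}.
\end{equation}

\textup{\textbf{(a)}} The function $f$ is H\"older continuous of every order less than $s-1/p$, and $\Osc(f,\delta)\lesssim\delta^{s-1-\ep}$.

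\textup{\textbf{(b)}} Suppose $|g(x)-g(y)|\le C|f(x)-f(y)|$ on $J$, and let $c>0$. Then $\Osc(g,\delta)\gtrsim\delta^{s-1+\ep}$ for all small $\delta$ such that $\omega_2(g,\delta)\ge c\delta^s$.
\end{lem}

The proof is in appendix~\ref{app:dim}, but the lemma is not new. Part (a) belongs to the theory relating box dimension to Besov regularity~\cite{DJ,Car}, and mean values of oscillations were used for special Fourier series in~\cite{CC}. Part (b) is the interpolation argument of~\cite{ES}. What matters here is that (a) gives the bound $2-s$ for the dimension, although the H\"older exponent it provides is only $s-1/p$.

\section{The multipoint system}\label{sec:GR}

\subsection{The global relation}

Let $z\neq0$, $v\in H^n(I_r)$ and $g=(a_rD^n-z)v$. For each of the $n$ roots $\la$ of $a_r\la^n=z$, define the amplitude
\[
A_\la=\frac1n\sum_{k=0}^{n-1}\la^{-k}D^kv .
\]
Summation over the roots gives
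\begin{equation}\label{recover}
D^kv=\sum_\la\la^kA_\la,\qquad 0\le k\le n-1 .
\end{equation}
The sum defining $(D-\la)A_\la$ telescopes to $\la g/(nz)$. Hence, for $\zeta,x\in\overline{I_r}$,
\begin{equation}\label{GR}
A_\la(x)=e^{i\la(x-\zeta)}A_\la(\zeta)+\frac{i\la}{nz}\int_\zeta^xe^{i\la(x-y)}g(y)\dd y .
\end{equation}
When $v$ is the time transform of a solution, this is the global relation of~\cite{PS} between $\zeta$ and $x$.

We always take $\zeta=\zeta_\la$, where $\zeta_\la$ is the left end of $I_r$ if $\Im\la\ge0$ and the right end otherwise. Both exponentials in~\eqref{GR} then have modulus at most $1$.

\subsection{The linear system and its dominant part}

After row operations, we may assume that $B_j$ has order $k_j$ and that the parts of top order of the $B_j$ are linearly independent.

Let $z=\rho^ne^{i\theta}$, with $0<\theta<\pi$. On $I_r$ the roots are $\la=\rho e^{i\theta/n}\kappa$, where $a_r\kappa^n=1$. No root is real, so the choice of $\zeta_\la$ depends on $r$ and $\kappa$, but not on $\rho$ or $\theta$. The inequality $|\sin n\varphi|\le n|\sin\varphi|$ gives
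\begin{equation}\label{imroot}
|\Im\la|\ge c\,\rho^{1-n}\Im z .
\end{equation}

For $v\in H^n(\Omega)$, let $X\in\C^{mn}$ list the values $A_\la(\zeta_\la)$, for all intervals and all roots. Let $Y\in\C^{mn}$ list the values at the opposite ends. The $mn$ global relations read
\begin{equation}\label{sys1}
Y=EX+\Phi,\qquad \|E\|\le\exp(-c\rho^{1-n}\Im z),
\end{equation}
where $E$ is diagonal and $\Phi$ lists the integral terms of~\eqref{GR}. Substituting~\eqref{recover} into $B_jv$, we find
\begin{equation}\label{sys2}
\Big((\rho e^{i\theta/n})^{-k_j}B_jv\Big)_{j=1}^{mn}=\big(\mathcal A+O(\rho^{-1})\big)X+\big(\mathcal B+O(\rho^{-1})\big)Y .
\end{equation}
The matrices $\mathcal A$ and $\mathcal B$ are independent of both $\rho$ and $\theta$, and the error terms are uniform in $\theta$. The determinant of $\mathcal A$ plays the role of the dominant coefficients $\delta^\pm$ in~\cite{PS}.

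\begin{lem}\label{lem:det}
If the problem is well posed, then $\det\mathcal A\ne0$.
\end{lem}

This is proved in appendix~\ref{app:det}. It is a multipoint version of the principle that minimal growth of the resolvent forces regularity of the boundary conditions~\cite{Agm,Min}.

For real $\mu$, write $\tau(\mu)=\sgn(\mu)|\mu|^n$.

\begin{prop}\label{prop:res}
Suppose the problem is well posed. There are constants $h,K_0>0$ such that, for $|K|\ge K_0$ and $z_K=\tau(K)+ih|K|^{n-1}$,
\[
\max_{0\le k<n}|K|^{-k}\|D^kR(z_K)f\|_\infty\lesssim\min\big\{|K|^{1-n}\|f\|_2,\ |K|^{-n}\|f\|_{BV}\big\}.
\]
\end{prop}

\begin{proof}
For fixed $h$, we have $\rho/|K|\to1$ and $\Im z_K\to\infty$ as $|K|\to\infty$. Using~\eqref{sys1}, choose $h$ and then $K_0$ so large that $R(z_K)$ exists and $\mathcal A+\mathcal BE+O(\rho^{-1})$ has a uniformly bounded inverse.

Let $v=R(z_K)f$, so that $g=f-Pv$ in~\eqref{GR}. Let $Q$ denote the left side of the asserted inequality. Let $G$ be the largest modulus of the integral term in~\eqref{GR}, over all $r$, $\la$ and $x$. The left side of~\eqref{sys2} vanishes, so
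\[
\big(\mathcal A+\mathcal BE+O(\rho^{-1})\big)X=-\big(\mathcal B+O(\rho^{-1})\big)\Phi .
\]
Thus $|X|\lesssim G$. Equations~\eqref{GR} and~\eqref{recover} then give $Q\lesssim G$.

The factor $\la/z$ is $O(|K|^{1-n})$, and $\|Pv\|_\infty\lesssim|K|^{n-2}Q$. So $Pv$ contributes $O(Q/|K|)$ to $G$, and this is absorbed by the left side once $K_0$ is large. The contribution of $f$ is $O(|K|^{1-n}\|f\|_2)$. After one integration by parts it is also $O(|K|^{-n}\|f\|_{BV})$.
\end{proof}

\section{The solution at high frequency}\label{sec:L4}

In this section the problem is well posed and $q_0$ has bounded variation. We may take $K_0$ to be a large power of $2$.

\subsubsection*{Notation}

Let $\T=i\partial_t$, so that $\psi(\T)$ multiplies $e^{-i\tau t}$ by $\psi(\tau)$. Choose $\beta\in C_c^\infty(-1,1)$ with $\sum_{K\in\Z}\beta(\mu-K)=1$. For integers $K$ with $|K|\ge K_0$, define
\[
\phi_K(\tau(\mu))=\beta(\mu-K),\qquad J_K=[\tau(K-1),\tau(K+1)],\qquad J_K^*=[\tau(K-2),\tau(K+2)].
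\]
Both intervals have length comparable to $|K|^{n-1}$. The remainder $\phi_*=1-\sum_{|K|\ge K_0}\phi_K$ is smooth and compactly supported. We use the following fact about multipliers.

\begin{quote}
(M) If $|\psi|+|K|^{n-1}|\psi'|\le A$ on $J_K^*$, then $\psi(\T)$ acts on functions with time spectrum in $J_K$ as convolution with a kernel of $L^1$ norm $O(A)$.
\end{quote}

\noindent To see this, multiply $\psi$ by a cutoff supported in $J_K^*$ and equal to $1$ on $J_K$, and use $\|\check\psi\|_1\lesssim\|\psi\|_2^{1/2}\|\psi'\|_2^{1/2}$.

Fix $\chi\in C_c^\infty(0,\infty)$ and set
\[
u_K=\phi_K(\T)(\chi q),\qquad f_K=\phi_K(\T)\big((\T\chi)q\big).
\]
Define $u_*$ and $f_*$ in the same way from $\phi_*$. All these are smooth, rapidly decreasing functions of $t$ with values in $\dom L$, and
\begin{equation}\label{eqK}
Lu_K=\T u_K-f_K,\qquad Lu_*=\T u_*-f_* .
\end{equation}

\subsection{A single window}

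\begin{lem}\label{lem:window}
For $0\le k<n$ and $1\le p\le\infty$, we have $\|D^ku_K\|_{L^p_tL^\infty_x}\lesssim|K|^{k-1}$. The same bound holds for $f_K$.
\end{lem}

\begin{proof}
Let $z=z_K$ and $w(t)=U(t)R(z)^2q_0=R(z)U(t)R(z)q_0$. Apply the $BV$ bound of proposition~\ref{prop:res} to the inner resolvent and the $L^2$ bound to the outer one. This gives
\[
\|D^kw(t)\|_\infty\lesssim|K|^{k+1-2n},\qquad t\in\operatorname{supp}\chi .
\]
Since $q=(\T-z)^2w$,
\[
\chi q=(\T-z)^2(\chi w)-2(\T-z)\big((\T\chi)w\big)+(\T^2\chi)w .
\]
For $j\le2$, the symbol $\phi_K(\tau)(\tau-z)^j$ is supported in $J_K$ and, as in (M), its kernel has $L^1$ norm $O(|K|^{2n-2})$. Young's inequality gives the claim. For $f_K$, replace $\chi$ by $\T\chi$.
\end{proof}

\subsection{A dyadic block}

For dyadic $N\ge K_0$, let $u^N=\sum_{N\le|K|<2N}u_K$, and define $f^N$ likewise. The counting argument in the next proof is modelled on those of Fefferman~\cite{Fef} and Zygmund~\cite{Zyg}. Frequencies in time are resolved only to within $N^{n-1}$, in the spirit of the short time estimates of~\cite{BGT}. This is why the exact eigenvalues play no part.

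\begin{prop}\label{prop:L4}
For $0\le k\le n$,
\[
\|D^ku^N\|_{L^4(\Omega\times\R)}\lesssim N^{k-1/2}(\log N)^{1/4}.
\]
\end{prop}

\begin{proof}
We begin with $k=0$. It is enough to treat one interval $I_r$ and one sign of $K$. By~\eqref{eqK} and lemma~\ref{lem:window},
\[
(a_rD^n-\T)u_K=g_K:=-f_K-Pu_K,\qquad \|g_K\|_{L^4_tL^\infty_x}\lesssim N^{n-3}.
\]
For $\tau\in J_K^*$, the roots of $a_r\la^n=\tau$ are $\la(\tau)=\kappa|\tau|^{1/n}$, where $a_r\kappa^n=\sgn K$. Apply~\eqref{recover} and~\eqref{GR} to the Fourier transform of $u_K$ in time, with $z=\tau$. This expresses $u_K$ as the sum over $\kappa$ of $w_K+e_K$, where
\begin{align*}
w_K(x,\cdot)&=e^{i\la(\T)(x-\zeta)}\,\frac1n\sum_{l=0}^{n-1}\la(\T)^{-l}D^lu_K(\zeta,\cdot),\\
e_K(x,\cdot)&=\frac in\int_\zeta^xe^{i\la(\T)(x-y)}\la(\T)\T^{-1}g_K(y,\cdot)\dd y .
\end{align*}
The end point $\zeta$ depends only on $\kappa$, which we now fix. By (M),
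\[
\|e_K(x,\cdot)\|_{L^4_t}\lesssim N^{1-n}N^{n-3}=N^{-2}.
\]
So the sum of the $e_K$ is $O(N^{-1})$ in $L^4$. It remains to estimate $W=\sum_Kw_K$.

\smallskip
\emph{Non-real $\kappa$.} By (M) and lemma~\ref{lem:window}, $\|w_K(x,\cdot)\|_{L^p_t}\lesssim N^{-1}e^{-cN|x-\zeta|}$ for $x\in I_r$. The triangle inequality and the bounded overlap of the $J_K$ give, respectively,
\[
\|W(x,\cdot)\|_{L^\infty_t}\lesssim e^{-cN|x-\zeta|},\qquad \|W(x,\cdot)\|_{L^2_t}^2\lesssim N^{-1}e^{-2cN|x-\zeta|}.
\]
Therefore $\|W\|_{L^4(I_r\times\R)}^4\lesssim N^{-1}\int_{I_r}e^{-4cN|x-\zeta|}\dd x\lesssim N^{-2}$.

\smallskip
\emph{Real $\kappa$.} The formula for $w_K$ now makes sense for all $x\in\R$. By (M) and lemma~\ref{lem:window}, $\|w_K(x,\cdot)\|_{L^p_t}\lesssim(1+|x|)/N$. Choose a Schwartz function $\psi(x)$ with $|\psi|\ge1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. Then $\|\psi w_K\|_{L^4(\R^2)}\lesssim N^{-1}$, and the space-time spectrum of $\psi w_K$ lies in the set where
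\[
\big|\xi-\kappa|K|\big|\le|\kappa|+1,\qquad\tau\in J_K .
\]
Expand $\|\psi W\|_4^4$ into the integrals of $|\psi|^4w_{K_1}w_{K_2}\overline{w_{K_3}w_{K_4}}$. Each is $O(N^{-4})$. Writing $K_j$ for $|K_j|$, such an integral vanishes unless
\[
K_1+K_2-K_3-K_4=O(1),\qquad K_1^n+K_2^n-K_3^n-K_4^n=O(N^{n-1}).
\]
The first relation leaves $O(1)$ values of $K_2$ once the other indices are given. It also allows us to replace $K_2$ by $K_3+K_4-K_1$ in the second relation, whose left side becomes
\[
n(n-1)\int_0^{K_3-K_1}\!\!\int_0^{K_4-K_1}(K_1+y+y')^{n-2}\dd y'\dd y .
\]
Here $K_1+y+y'\ge N/2$, so $|K_3-K_1|\,|K_4-K_1|\lesssim N$. For each $K_1$ there are $O(N\log N)$ such pairs $(K_3,K_4)$. Hence $\|\psi W\|_4^4\lesssim N^{-2}\log N$, and the case $k=0$ is proved.

\smallskip
The same estimate holds for $f^N$. By~\eqref{eqK} and Bernstein's inequality in $t$,
\[
\|Lu^N\|_4\lesssim N^{n-1/2}(\log N)^{1/4}.
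\]
The cases $1\le k\le n$ follow from the interpolation inequality $\|D^kg\|_4\lesssim N^k\|g\|_4+N^{k-n}\|Lg\|_4$ on $\Omega$, applied for each $t$.
\end{proof}

\section{The dimension of the profile}\label{sec:dim}

\subsection{The upper bound}

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
Take $\chi=1$ on a given compact subinterval of $(0,\infty)$, and let $t$ range over that subinterval. By proposition~\ref{prop:L4}, the series
\[
\sum_NN^{-4(k-1/2+\ep)}\|D^ku^N(\cdot,t)\|_4^4
\]
is integrable in $t$. So, for almost every $t$ and every $\ep>0$,
\begin{equation}\label{aet}
\|D^ku^N(\cdot,t)\|_{L^4(\Omega)}\le C_{t,\ep}N^{k-1/2+\ep},\qquad0\le k\le n .
\end{equation}
The series $u_*+\sum_Nu^N$ converges to $\chi q$ in $L^2(\Omega\times\R)$. Consequently, for almost every $t$,
\begin{equation}\label{decomp}
q(\cdot,t)=u_*(\cdot,t)+\sum_Nu^N(\cdot,t).
\end{equation}
By~\eqref{eqK}, $u_*(\cdot,t)\in W^{n,4}(\Omega)$. Thus lemma~\ref{lem:dim} applies on each $\overline{I_r}$, with $p=4$ and $s=1/2$. Its part (a) and~\eqref{boxes} give the result.
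\end{proof}

\subsection{The role of reversibility}

The idea is that a smoother profile at time $t$ could be approximated too well from $\dom L$. Running the approximation backwards would then contradict the jump of $q_0$.

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
Fix $t$ for which~\eqref{aet} and~\eqref{decomp} hold, and write $q$ for $q(\cdot,t)$. Let $\delta$ be small and dyadic, and let $\omega$ be the largest of the numbers $\omega_2(q,\delta)$ over the intervals $I_r$. By lemma~\ref{lem:dim}(b) and~\eqref{boxes}, it suffices to prove that $\omega\gtrsim\delta^{1/2}$.

\smallskip
\emph{Approximation of $q$.} Let $S=u_*(\cdot,t)+\sum_{N\le1/\delta}u^N(\cdot,t)$, which lies in $\dom L$. By~\eqref{aet},
\[
\|q-S\|_4+\sum_{k=1}^n\delta^k\|D^kS\|_4\lesssim\delta^{1/2-\ep}.
\]
On the set of points within $3\delta$ of a node, H\"older's inequality bounds the corresponding $L^2$ norms by $C\delta^{3/4-\ep}$.

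Let $G$ be the convolution of $q$ with a standard mollifier supported in $(-\delta,\delta)$. On the set of points at distance at least $\delta$ from all nodes,
\[
\|q-G\|_2+\sum_{k=1}^n\delta^k\|D^kG\|_2\lesssim\omega,
\]
because the mollifier has integral $1$ and its derivatives have integral $0$.

Choose a cutoff $\psi$ equal to $1$ within $2\delta$ of the nodes and to $0$ beyond $3\delta$, with $|\psi^{(k)}|\lesssim\delta^{-k}$. Set $g=\psi S+(1-\psi)G$. Since $g=S$ near the nodes, $g\in\dom L$. In Leibniz's formula for $D^ng$, the derivatives of $\psi$ multiply $D^k(S-G)$ with $k<n$, and for $k=0$ we write $S-G=(S-q)+(q-G)$. It follows that
\[
\|q-g\|_2+\delta^n\|g\|_{H^n(\Omega)}\lesssim\omega+\delta^{3/4-\ep}.
\]
The operator $U(-t)$ is bounded on $L^2$ and on $\dom L$. So $g_0=U(-t)g$ belongs to $\dom L$, and
\begin{equation}\label{back}
\|q_0-g_0\|_2+\delta^n\|D^ng_0\|_2\lesssim\omega+\delta^{3/4-\ep}.
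\end{equation}

\emph{Detection of the jump.} Choose $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$ and $\int y^k\vartheta(y)\dd y=0$ for $1\le k<n$. With $\Lambda$ as in~\eqref{jump}, put
\[
\Lambda_\delta f=\sum_l\gamma_l\int_0^1\vartheta(y)f(x_l\pm\delta y)\dd y .
\]
Then $\Lambda_\delta q_0\to\Lambda q_0\ne0$ as $\delta\to0$. The Cauchy--Schwarz inequality gives
\[
|\Lambda_\delta(q_0-g_0)|\lesssim\delta^{-1/2}\|q_0-g_0\|_2 .
\]
Since $\Lambda g_0=0$, Taylor's formula gives
\[
|\Lambda_\delta g_0|=|\Lambda_\delta g_0-\Lambda g_0|\lesssim\delta^{n-1/2}\|D^ng_0\|_2 .
\]
So the left side of~\eqref{back} is at least $c\delta^{1/2}$ for small $\delta$. Taking $\ep<1/4$, we conclude that $\omega\gtrsim\delta^{1/2}$.
\end{proof}

\subsection{Examples}

\begin{description}
\item[1. Layered media and graphs.] The problem in the introduction is self-adjoint, so its profile has dimension $3/2$ at almost every time. The same holds on any compact metric graph with self-adjoint vertex conditions, for any datum of bounded variation with a jump.

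\item[2. Periodic problems.] Let $iq_t=\Pi(D)q$, where $\Pi$ is a real polynomial of degree $n\ge2$. For a suitable real $c$, the substitution $q=e^{icx}\tilde q$ removes the term of degree $n-1$ and leaves a self-adjoint quasi-periodic problem. It changes $\Osc$ by a bounded amount, so the dimension is again $3/2$.

\item[3. A nonlocal problem.] Let $iq_t+q_{xx}=0$ with
\[
q(0,t)=c\,q(\tfrac12,t),\qquad q(1,t)=-c\,q(\tfrac12,t),\qquad c\in\C .
\]
These conditions belong to the three-point family discussed in~\cite{PS}. On $(0,\frac12)$, put $q_\pm(x)=q(x)\pm q(1-x)$ and $d(x)=q_-(x)-c\,q_+(\frac12-x)$. The map $q\mapsto(q_+,d)$ is an isomorphism of $L^2$ spaces. It turns the problem into two self-adjoint ones, with conditions $q_+(0)=q_+'(\frac12)=0$ and $d(0)=d(\frac12)=0$. The problem is therefore reversible, and theorem~\ref{thm:main}(b) applies to $q_0=1$.

\item[4. Third order problems.] Let $q_t+q_{xxx}=0$, with $q(0,t)=q(1,t)=0$ and $q_x(1,t)=b\,q_x(0,t)$. For $|b|=1$ the problem is self-adjoint, and a datum with a jump produces dimension $3/2$.
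\end{description}

\begin{rmk}
Reversibility cannot be dropped from theorem~\ref{thm:main}(b). In example 4 with $b=0$ the problem is well posed, and
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1x|q|^2\dd x=-3\int_0^1|q_x|^2\dd x .
\]
So $q(\cdot,t)\in H^1$ for almost every $t$, and the dimension is $1$.
\end{rmk}

\section{The case $n=2$: periodic problems}\label{sec:per}

We use two classical results. The first is Bourgain's estimate~\cite{Bou},
\begin{equation}\label{bourgain}
\Big\|\sum_{|k|\le N}d_ke^{i(kx-k^2t)}\Big\|_{L^6([0,2\pi]^2)}\lesssim N^\ep\Big(\sum_k|d_k|^2\Big)^{1/2}.
\end{equation}
The second is Wiener's theorem on the atoms of a measure. Applied to $\mathrm dq_0$, it shows that the Fourier coefficients $c_k$ of a datum as in theorem~\ref{thm:per} satisfy
\begin{equation}\label{wiener}
\lim_{M\to\infty}\frac1M\sum_{|k|\le M}k^2|c_k|^2\in(0,\infty).
\end{equation}
Bounded variation also gives $|c_k|\lesssim(1+|k|)^{-1}$.

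\begin{proof}[Proof of theorem~\ref{thm:per}]
In both cases $F(y)=\sum_kc_ke^{i\alpha_k}e^{i\nu_ky}$, where we set
\[
\text{(a)}\quad\alpha_k=-k^2t,\quad\nu_k=k,\quad s=\tfrac12;\qquad\qquad
\text{(b)}\quad\alpha_k=kx_0,\quad\nu_k=\sigma k-k^2,\quad s=\tfrac14 .
\]
We call $t$, respectively $x_0$, the parameter. It ranges over $[0,2\pi]$.

\smallskip
\emph{Upper bound.} Let $F_N$ be the part of the series with $N\le|k|<2N$. Take the $L^6$ norm jointly in the parameter and in $y$, with $y$ in a compact interval. By~\eqref{bourgain}, this norm is $O(N^{-1/2+\ep})$ for both $F_N$ and $N^{-1/(2s)}F_N'$. As in the derivation of~\eqref{aet}, it follows that~\eqref{besov} holds for almost every parameter, with $p=6$ and $2^j=N^{1/(2s)}$. Since $s>1/6$, lemma~\ref{lem:dim}(a) shows that $F$ is continuous and that the three graphs have upper box dimension at most $2-s$.

\smallskip
\emph{Lower bound.} Let $\delta$ be small and dyadic, $M=\delta^{-2s}$, and $\Delta F=F(\cdot+\delta)-F$. The series for $\Delta F$ has coefficients $b_k=c_k(e^{i\nu_k\delta}-1)$, and $|b_k|\lesssim\min\{M^{-1},|k|^{-1}\}$. For $M/2\le|k|\le M$ we have $\frac15\le|\nu_k|\delta\le2$. Hence, using~\eqref{wiener},
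\[
\sum_k|b_k|^4\lesssim M^{-3},\qquad m_\delta:=\sum_k|b_k|^2\gtrsim M^{-1}=\delta^{2s}.
\]
For $\chi\in C_c^\infty(\R)$, let $\hat\chi(\nu)=\int\chi(y)e^{i\nu y}\dd y$ and
\[
E_1=\int\chi|\Delta F|^2\dd y-m_\delta\int\chi\dd y,\qquad E_2=\int\chi\,(\Delta F)^2\dd y .
\]
We claim that $E_1$ and $E_2$ have norm $O(M^{-3/2})$ in $L^2$ of the parameter.

In case (a),
\[
E_1=\sum_{d\ne0}\hat\chi(d)\sum_kb_k\overline{b_{k-d}}\,e^{-id(2k-d)t},\qquad
E_2=\sum_d\hat\chi(d)\sum_kb_kb_{d-k}\,e^{-i(k^2+(d-k)^2)t}.
\]
Each frequency occurs at most twice in each inner sum. So each inner sum has $L^2$ norm $O\big((\sum_k|b_k|^4)^{1/2}\big)$, and the claim follows because $\sum_d|\hat\chi(d)|<\infty$.

In case (b),
\[
E_1=\sum_{k\ne l}b_k\overline{b_l}\,\hat\chi(\nu_k-\nu_l)\,e^{i(k-l)x_0},\qquad|\hat\chi(\nu_k-\nu_l)|\lesssim(1+|\sigma-k-l|)^{-2}\quad(k\ne l).
\]
The last weight has bounded sum when any one of $k$, $l$ or $k-l$ is held fixed. Parseval's identity and the Cauchy--Schwarz inequality give
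\[
\|E_1\|_2^2\lesssim\sum_{k\ne l}|b_k|^2|b_l|^2(1+|\sigma-k-l|)^{-2}\lesssim\sum_k|b_k|^4 .
\]
Moreover $|b_k|\lesssim\delta|k|$ and $|\nu_k+\nu_l|\ge\frac12(k^2+l^2)-C$, so the rapid decay of $\hat\chi$ gives $E_2=O(\delta^2)$. This proves the claim.

The claim shows that $\sum_\delta m_\delta^{-2}(|E_1|^2+|E_2|^2)$ is integrable in the parameter. Hence $E_1$ and $E_2$ are $o(m_\delta)$ for almost every parameter. We arrange this simultaneously for a countable family of nonzero $\chi\ge0$, such that every open interval contains the support of one of them. For these $\chi$ and every $w\in\C$,
\begin{equation}\label{iso}
\int\chi\big(\Re(w\Delta F)\big)^2\dd y=\tfrac12|w|^2m_\delta\Big(\int\chi\dd y+o(1)\Big).
\end{equation}
The choices $w=1$ and $w=-i$ show that $\omega_2(\Re F,\delta)$ and $\omega_2(\Im F,\delta)$ are at least $c\delta^s$ on any given interval.

In particular, that interval contains an interior point $y_0$ with $F_0=F(y_0)\ne0$. Choose $\chi$ such that $|F-F_0|\le|F_0|/4$ on a neighbourhood of its support, inside the interval. There
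\[
\Delta|F|^2=\Re\Big(\big(\overline{F(y+\delta)}+\overline{F(y)}\big)\Delta F\Big),
\]
and the first factor differs from $2\overline{F_0}$ by at most $|F_0|/2$. By~\eqref{iso} and the bound on $E_1$,
\[
\Big(\int\chi\,\big(\Delta|F|^2\big)^2\dd y\Big)^{1/2}\ge\big(\sqrt2-\tfrac12-o(1)\big)|F_0|\Big(m_\delta\int\chi\dd y\Big)^{1/2}\gtrsim\delta^s .
\]
Lemma~\ref{lem:dim}(b) now shows that all three graphs have lower box dimension at least $2-s$.
\end{proof}

\begin{rmk}
By odd reflection, theorem~\ref{thm:per} includes Berry's example of a constant datum in a box with Dirichlet conditions. It makes no assertion about the exceptional lines on which he predicted dimension $5/4$.
\end{rmk}

\section{Conclusions}

For data of bounded variation with a jump, the box dimension $3/2$ is shared by all reversible multipoint problems of the form~\eqref{prob}. The multipoint conditions enter the proof only through the matrix $\mathcal A$, which well-posedness makes invertible, and through the bounds on the evolution.

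Several questions remain. Theorem~\ref{thm:main} concerns the real and imaginary parts together, as it must for real solutions of the Airy equation. We have treated the density, and lines other than $t=\text{constant}$, only for the periodic Schr\"odinger equation. We have not identified the exceptional times, and we give no lower bound for the Hausdorff dimension.

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:dim}}\label{app:dim}

\begin{proof}[Proof of lemma~\ref{lem:dim}(a)]
On an interval $I$ of length comparable to $2^{-j}$,
\[
\sup_I|f_j|^p\lesssim2^j\int_I\big(|f_j|^p+2^{-jp}|f_j'|^p\big).
\]
In particular $\|f_j\|_\infty\lesssim2^{-j(s-1/p-\ep)}$. Also $|f_j(x)-f_j(y)|\le|x-y|^{1-1/p}\|f_j'\|_p$. Using the first bound when $2^{-j}\le|x-y|$ and the second otherwise gives the H\"older continuity.

Now let $I$ run over the partition of $J$ at scale $\delta$. If $2^{-j}\le\delta$, subdivide each $I$ into pieces of length comparable to $2^{-j}$. This gives $\sum_I\sup_I|f_j|^p\lesssim2^{j}2^{-jp(s-\ep)}$, and so, by H\"older's inequality,
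\[
\Osc(f_j,\delta)\lesssim\delta^{1/p-1}\,2^{-j(s-1/p-\ep)}.
\]
If $2^{-j}>\delta$, then $\Osc(f_j,\delta)\le\|f_j'\|_1\lesssim2^{j(1-s+\ep)}$. As $1/p<s<1$, both bounds sum geometrically to $O(\delta^{s-1-\ep})$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:dim}(b)]
Summing $\omega_p(f_j,\delta)\le\min\{2\|f_j\|_p,\ \delta\|f_j'\|_p\}$ gives
\[
\omega_p(g,\delta)\lesssim\omega_p(f,\delta)\lesssim\delta^{s-\ep}.
\]
Let $\gamma\in(0,1)$ satisfy $\frac12=\gamma+\frac{1-\gamma}p$. H\"older's inequality gives $\omega_2\le\omega_1^\gamma\omega_p^{1-\gamma}$, so the hypothesis implies $\omega_1(g,\delta)\gtrsim\delta^{s+\ep(1-\gamma)/\gamma}$. An increment of length at most $\delta$ meets a bounded number of consecutive intervals of the partition. Hence $\omega_1(g,\delta)\lesssim\delta\Osc(g,\delta)$. Since $\ep$ is arbitrary, the result follows.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:det}}\label{app:det}

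\begin{proof}[Proof of lemma~\ref{lem:det}]
Suppose $\mathcal AX=0$ for some $X\ne0$. Take $z=i\rho^n$ with $\rho\to\infty$, and define on each $I_r$
\[
w(x)=\sum_\la X_\la e^{i\la(x-\zeta_\la)} .
\]
Then $(a_rD^n-z)w=0$. By~\eqref{imroot}, $|\Im\la|\ge c\rho$, so $\|D^kw\|_2=O(\rho^{k-1/2})$ for $k\le n$. Rescale by $\rho$ at each end of each interval. Distinct exponentials are linearly independent, so $\rho\|w\|_2^2$ tends to a positive limit.

The amplitudes of $w$ are $X$ and $Y=EX=O(e^{-c\rho})$. Thus~\eqref{sys2} gives $\rho^{-k_j}B_jw=O(\rho^{-1})$ for every $j$.

Consider the matrix that sends the scaled nodal values $\rho^{-k}D^kg(\eta_{r-1}+)$, $\rho^{-k}D^kg(\eta_r-)$ to the numbers $\rho^{-k_j}B_jg$. As $\rho\to\infty$ it converges to the matrix of the parts of top order, which has full rank. It therefore has a uniformly bounded right inverse. So we can prescribe scaled nodal values of size $O(\rho^{-1})$ for which $B_jg=B_jw$ for all $j$. Realise them by Taylor polynomials at the ends of the intervals, multiplied by cutoffs at scale $1/\rho$. The resulting $g$ satisfies
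\[
w-g\in\dom L,\qquad\|D^kg\|_2=O(\rho^{k-3/2})\quad(0\le k\le n).
\]
Since $\|Pw\|_2=O(\rho^{n-5/2})$, we obtain $\|(L-z)(w-g)\|_2=O(\rho^{n-3/2})$. Estimate~\eqref{HY} gives $\|w-g\|_2=O(\rho^{-3/2})$, and hence $\|w\|_2=O(\rho^{-3/2})$. This contradicts $\|w\|_2\gtrsim\rho^{-1/2}$.
\end{proof}

\end{document}
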